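# Sharp Berry–Esseen bounds for the proportion of time that a confidence interval covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Glynn proved that the proportion of the first $n$ conventional confidence intervals that cover the mean converges in law to a Brownian occupation time. We determine the rate. At every confidence level above about $80.9\%$, the Kolmogorov distance is of exact order $n^{-\lambda}$, where $\lambda<1/2$ is Breiman's square-root-boundary exponent. This requires only $2+2\lambda$ moments. For $95\%$ intervals, $\lambda\approx0.132$. We also find the worst-case Kolmogorov and Wasserstein rates under $2+\theta$ moments, for all $0<\theta\le1$ and all levels, up to a logarithm in one critical case.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with finite positive variance, and fix $z>0$. Let $\mathscr I_k=[\bar X_k-zs_k/\sqrt k,\ \bar X_k+zs_k/\sqrt k]$, where $s_k$ is the sample standard deviation and $\mathscr I_1$ is arbitrary. With $B$ a standard Brownian motion, put
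$$\mathscr P_n=\frac1n\sum_{k=1}^n\mathbf 1(EX\in\mathscr I_k),\qquad Z=\int_0^1\mathbf 1(|B_s|\le z\sqrt s)\,ds .$$
Coverage is invariant under changes of location and scale, so we assume $EX=0$ and $EX^2=1$.

**Previous results.** The main theorem of Fischer and Glynn [1] gives $\mathscr P_n\Rightarrow Z$, without a rate. To my knowledge, no rate has been established. The closest quantitative results are these.

- Bentkus and Götze [2] proved the Berry–Esseen bound for a single Student statistic.
- For non-studentized walks with three moments, Borovkov's bound [3] gives the Prokhorov rate $n^{-1/8}$ in Donsker's theorem. Sawyer [4] and Borisov [5] obtained rates for integral functionals with regular integrands.
- Döbler [6] obtained the Wasserstein rate $1/n$ in the arcsine law for simple random walk.
- Breiman [7] showed that a walk with three moments stays between square-root boundaries for $n$ steps with probability of order $n^{-\lambda}$. Greenwood and Perkins [8] extended this, and Denisov, Sakhanenko, Terveer and Wachtel [9] treated one-sided boundaries.

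Breiman's exponent $\lambda=\lambda(z)$ is the principal Dirichlet eigenvalue on $(-z,z)$ of $-\mathcal L$, where
$$\mathcal L=\tfrac12\partial_w^2-\tfrac w2\partial_w .$$
It is the least positive root of ${}_1F_1(-\lambda;\frac12;z^2/2)=0$, and it decreases in $z$. Approximate values are:

| Level | 80.9% | 90% | 95% | 99% |
|---|---|---|---|---|
| $\lambda$ | 0.500 | 0.249 | 0.132 | 0.035 |

**New results.** Write $d_K$ and $d_W$ for the Kolmogorov and Wasserstein-1 distances between $\mathscr P_n$ and $Z$. For $0<\gamma\le1$ let
$$\beta_n(\gamma)=E\big[X^2\min(1,|X|/\sqrt n)^\gamma\big].$$
Then $\beta_n(\gamma)\to0$ under finite variance alone, and $\beta_n(\gamma)\le n^{-\gamma/2}E|X|^{2+\gamma}$. Positive constants $c,C$ depend only on $z$ and $\gamma$, never on $n$ or the law of $X$.

**Theorem 1.** For every such $X$ and every $n\ge1$:

(a) $d_W\le C\beta_n(1)$.

(b) If $\gamma\le\min(1,2\lambda)$ and $(\gamma,\lambda)\ne(1,\frac12)$, then $d_K\le C\beta_n(\gamma)$. In the excluded case, $d_K\le C\beta_n(1)\log(e/\beta_n(1))$.

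(c) $d_K\ge cn^{-\lambda}$.

In particular, if $\lambda<1/2$, then
$$c\,n^{-\lambda}\le d_K\le C\,E|X|^{2+2\lambda}\,n^{-\lambda}.$$
No smoothness or non-lattice condition is imposed.

**Theorem 2.** Fix $0<\theta\le1$, and take suprema over standardized laws with $E|X|^{2+\theta}\le2$. Then
$$\sup d_W\asymp n^{-\theta/2},\qquad \sup d_K\asymp n^{-\min(\theta/2,\lambda)},$$
except that for $(\theta,\lambda)=(1,\frac12)$ our upper bound on $d_K$ has an extra factor $\log (en)$.

**Corollary 3.** Suppose $\lambda<1/2$ and $E|X|^{2+2\lambda}<\infty$. Then $P(Z\ge1-x)\asymp x^\lambda$ for $0<x\le1$. Moreover, uniformly in $1\le m\le n$,
$$P(\text{at most $m$ of the first $n$ intervals miss})=P(Z\ge1-m/n)\,\big(1+O(m^{-\lambda})\big).$$

The theorem of [1] also covers abstract estimators that satisfy a functional central limit theorem. No rate can hold in that generality, because the variance estimator may converge arbitrarily slowly. For $\lambda\ge1/2$ we address the worst-case rate, not the rate for each individual law.

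**Method.** We compare characteristic functions by a Lindeberg argument. The main device is to reverse the order of the observations within blocks. This preserves the sum and the sum of squares, but near the coverage boundary it changes the number of misses. The resulting cancellation acts like killing at the boundary, which produces the exponent $\lambda$.

## 2. Reduction to a Fourier estimate

Put $S_k=\sum_{j\le k}X_j$ and $Q_k=\sum_{j\le k}X_j^2$. For $k\ge2$, the indicator that $\mathscr I_k$ misses is
$$I_k=\mathbf 1\big(|S_k|>z_k\sqrt{Q_k}\big),\qquad z_k^2=\frac{z^2k}{k-1+z^2}.$$
We use only that $|z_k-z|\le K/k$ for a constant $K=K(z)$, so the results also hold for Student-$t$ quantiles. Define $I_1$ by the same formula, set $I_0=0$, and let $M_k=\sum_{j<k}I_j$ and $Y=1-Z$. Then
$$|1-\mathscr P_n-M_n/n|\le2/n.\tag{1}$$

Set
$$\kappa=\min\Big\{\lambda,\frac{1+z^2}2,\frac23\Big\},\qquad \varepsilon(t)=E\big[X^2\min(1,|X|/\sqrt t)\big].$$
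Thus $\kappa=\lambda$ if $\lambda\le\frac12$, and $\kappa>\frac12$ otherwise. The function $\varepsilon(t)$ is nonincreasing, and $\sqrt t\,\varepsilon(t)$ is nondecreasing. Using $E[X^2;|X|\ge\frac12]\ge\frac34$ for the lower bounds, we have
$$\varepsilon(t)\ge\tfrac38t^{-1/2}\ \ (t\ge\tfrac14),\qquad \beta_n(\gamma)\ge\tfrac38n^{-\gamma/2},\qquad \varepsilon(t)\le\beta_n(\gamma)(n/t)^{\gamma/2}\ \ (t\le n).\tag{2}$$

Let $\phi_n$ and $\phi$ be the characteristic functions of $M_n/n$ and $Y$.

**Proposition 4.** Let $0<\gamma\le1$ and $\omega\ge\pi$. Then $|\phi(\omega)|\le C\omega^{-\kappa}$. There is $\varepsilon_0=\varepsilon_0(z,\gamma)>0$ such that, if $\beta_n(\gamma)\omega^{\gamma/2}\le\varepsilon_0$, then
$$|\phi_n(\omega)-\phi(\omega)|\le C\omega^{-\kappa}\sum_{1\le2^m\le\omega}\varepsilon(n/2^m).$$

Sections 3–5 prove this proposition. We first deduce the main results.

**Proof of Theorem 1 and Corollary 3.** We use Selberg's polynomials [10, Ch. 1]. For each arc $I$ of $\mathbb R/2\mathbb Z$ and each $J\ge1$, there are trigonometric polynomials $T^-\le\mathbf 1_I\le T^+$ of degree at most $J$ whose coefficients of order $|j|\le J$ are within $1/(J+1)$ of those of $\mathbf 1_I$. Taking $J\asymp1/|I|$ and using the bound on $\phi$ gives
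$$P(Y\in I)\le C|I|^\kappa.\tag{3}$$

Now write $\beta=\beta_n(\gamma)$ and take $J=\lfloor\pi^{-1}(\varepsilon_0/\beta)^{2/\gamma}\rfloor$. We may assume $J\ge1$. Let $G$ be the difference of the distribution functions of $M_n/n$ and $Y$.

(b) The same polynomials give
$$\|G\|_\infty\le C\sum_{j=1}^J\frac{|\phi_n(\pi j)-\phi(\pi j)|}j+\frac CJ\sum_{j=0}^J|\phi(\pi j)|\le C\sum_{m\ge0}2^{-m\kappa}\varepsilon(n/2^m)+CJ^{-\kappa}.$$
Since $\gamma\le2\kappa$, we have $J^{-\kappa}\le C\beta$. For $0\le x\le1$,
$$\sum_{m\ge0}2^{-m\kappa}\min(1,2^{m/2}x)\le Cx^\gamma,$$
with $Cx\log(e/x)$ on the right in the excluded case. Put $x=\min(1,|X|/\sqrt n)$ and integrate against the probability measure $X^2\,dP$, using Jensen's inequality in the excluded case. This bounds $\|G\|_\infty$ as required. By (1)–(3), passing to $\mathscr P_n$ costs at most $Cn^{-\kappa}\le C\beta$.

(a) Take $\gamma=1$. By (2), $|\phi_n(\pi j)-\phi(\pi j)|\le C\beta j^{1/2-\kappa}$ for $j\le J$. Also
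$$\int_0^1G(x)\sin(\pi jx)\,dx=\frac{\operatorname{Re}(\phi_n-\phi)(\pi j)}{\pi j}.$$
Parseval's identity gives $\|G\|_2^2\le C\beta^2\sum_jj^{-1-2\kappa}+C/J\le C\beta^2$. Hence $d_W\le\|G\|_1+2/n\le C\beta$.

(c) Let $\varphi>0$ be the principal eigenfunction on $(-z,z)$. The process $O_t=e^{-t/2}B_{e^t}$ is stationary with generator $\mathcal L$, and $e^{\lambda t}\varphi(O_t)$, stopped at $\pm z$, is a martingale. Therefore
$$P(Y\le x)\ge P(|B_s|\le z\sqrt s\text{ for }x\le s\le1)\ge cx^\lambda.\tag{4}$$
By (3), $Y$ has no atoms, so $P(0<Y<1/n)\ge cn^{-\lambda}$. The variable $1-\mathscr P_n$ never lies in $(0,1/n)$, which proves (c).

Corollary 3 follows from (3), (4) and (b) with $\gamma=2\lambda$. ∎

**Proof of Theorem 2.** The upper bounds follow from Theorem 1. Since $d_K\ge d_W\ge|E\mathscr P_n-EZ|$, it remains to find laws for which the last quantity is at least $cn^{-\theta/2}$ for large $n$.

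Fix a large $L$ and let $\eta=c_Ln^{-\theta/2}$. Let $X$ equal $\pm L\sqrt n$ with probability $\eta/(2n)$ each, and otherwise be a standard normal variable $N$. Its variance is at least $1$. Since $E|N|^{2+\theta}<1.6$, its standardization is in the class when $c_L$ is small.

Given no large value among the first $k$ observations, the coverage probability is $EZ+O(1/k)$. Two or more large values have probability $O(\eta^2)$. Given exactly one, as $k/n\to t$ the coverage probability tends to
$$p_L(t)=P\big(|\sqrt t\,N+L|\le z\sqrt{t+L^2}\big).$$
Thus
$$E\mathscr P_n-EZ=\eta\int_0^1t\,(p_L(t)-EZ)\,dt+o(\eta).$$
As $L\to\infty$, $p_L(t)$ tends to $0$, $\frac12$ or $1$ according as $z<1$, $z=1$ or $z>1$. In each case the limit differs from $EZ=P(|N|\le z)$. So the integral is nonzero for large $L$. ∎

## 3. Damping by block reversal

Fix $\omega$ satisfying the hypothesis of Proposition 4. Put $\xi=\omega/n$ and $\ell=\lceil1/\xi\rceil$. By (2), taking $\varepsilon_0$ small makes $\ell$ as large as we need, and
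$$1\le\xi\ell\le2,\qquad \ell\le n/3,\qquad \varepsilon(t)\le\varepsilon_0(\ell/t)^{\gamma/2}\quad(\ell\le t\le n).\tag{5}$$
Let $d_0=2\sqrt\ell\,\varepsilon(\ell)$. Then $\frac34\le d_0\le\sqrt\ell$, and Markov's inequality gives $E[X^2;|X|\le d_0]\ge\frac12$.

### 3.1 Preliminary estimates

**Lemma 5.** For $m\ge1$,
$$E|Q_m-m|\le3m\sqrt{\varepsilon(m)},\qquad P(Q_m<m/3)\le e^{-cm/d_0^2},$$
$$E\big[m+Q_m+S_m^2;\ |Q_m-m|>m/2\big]\le Cm\,\varepsilon(m).$$

*Proof.* The second bound is Chernoff's inequality for the variables $X_j^2\mathbf 1(|X_j|\le d_0)$.

Let $T_1,T_2$ be the centred sums of $X_j\mathbf 1(|X_j|\le\sqrt m)$ and of their squares. Then $ET_2^2\le m^2\varepsilon(m)$, which gives the first bound. Expanding the product gives $ET_1^2T_2^2\le7m\,ET_2^2$.

For the last bound assume $\varepsilon(m)\le\frac14$. The event that some $|X_j|>\sqrt m$ contributes at most $mE[3m+2X^2;|X|>\sqrt m]\le5m\varepsilon(m)$. Off that event, $|S_m-T_1|\le\sqrt m$ and $|Q_m-m-T_2|\le m/4$. Then $|Q_m-m|>m/2$ forces $|T_2|\ge m/4$, and the integrand is at most $C(m+T_1^2)T_2^2/m^2$. ∎

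Give $\partial_q^j\partial_y^m$ the *order* $p=2j+m$. For $h\ge0$, write
$$\operatorname{Rem}(h,x)=f(q+h,y+x)-\big(f+xf_y+\tfrac12x^2f_{yy}+hf_q\big)(q,y).$$
Suppose $f$ is $C^1$ and piecewise smooth on the rectangle spanned by these two points. Suppose its derivatives of order $p\in\{2,3,4\}$ are bounded there by $Ms^{2-p}$. If $|x|,\sqrt h\le\zeta$, Taylor's formula gives
$$|\operatorname{Rem}|\le CM\zeta^2,\qquad\text{and}\qquad|\operatorname{Rem}|\le CM\zeta^2\min(1,\zeta/s)\ \text{ if $f$ is smooth there.}\tag{6}$$

In the rest of this section, the Markov chain $(Q_k,S_k)$ may start at any time from any state in $[0,\infty)\times\mathbb R$. Write $E_k$ for conditional expectation at time $k$, and put
$$D(q,y)=|y|-z\sqrt q,\qquad D_k=D(Q_k,S_k),\qquad D_k^\pm=\pm S_k-z\sqrt{Q_k}.$$
Note that $|D_k|=\min(|D_k^+|,|D_k^-|)$.

For convex 1-Lipschitz $\psi$, let $\Theta(x)=E\psi(x+X)-\psi(x)\ge0$. Telescoping gives
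$$E_k\sum_{j=k}^{k+m-1}\Theta(D_j^+)=E_k\psi(D_k^++S_{k+m}-S_k)-\psi(D_k^+)+\mathcal E,\tag{7}$$
where $|\mathcal E|\le2zE_k(\sqrt{Q_{k+m}}-\sqrt{Q_k})\le\min(2z\sqrt m,\ zm/\sqrt{Q_k})$. In particular, the left side is at most $(1+2z)\sqrt m$.

For $d\ge d_0$, choose $\psi''=(2d)^{-1}\mathbf 1_{[-2d,2d]}$. Then $\Theta\ge1/(8d)$ on $[-d,d]$. The same argument applies to $D^-$. Hence, for all $d\ge0$,
$$E_k\sum_{j=k}^{k+m-1}\mathbf 1(|D_j|\le d)\le C(d+d_0)\sqrt m.\tag{8}$$

### 3.2 The damping factor

Split the observations into blocks $X_{b+1},\dots,X_{b+\ell}$, where $b$ is a multiple of $\ell$. Let $N_b=\sum_{j=b}^{b+\ell-1}I_j$, and let $N_b'$ be the same count after that block is reversed. Define
$$\Gamma_k=\prod_b\big|\cos\big(\xi(N_b-N_b')/2\big)\big|,$$
where the product is over blocks lying between the starting time and $k$. This process is adapted and nonincreasing.

Reversing a block preserves the law of the observations and every state outside the interior of that block. Averaging over all reversals therefore gives
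$$|E[e^{\mathrm i\xi M_k}F]|\le E[\Gamma_k|F|]\tag{9}$$
whenever $F$ is invariant under reversal of each of these blocks. Here $M_k$ is counted from the starting time.

**Lemma 6.** If $t\ge\ell$ and $t/4\le Q_t\le t^2$, then for all $d\ge0$,
$$E_t\sum_{k=t}^{2t-1}\Gamma_k\mathbf 1(|D_k|\le d)\le C(d+d_0)(d+\sqrt\ell)\,\Gamma_t.$$

*Proof.* We may assume $d\ge d_0$. Put $\bar d=\max(d,\sqrt\ell)$. By (8), we may also assume $\bar d^{\,2}\le c_0t$ for a small constant $c_0$. Let $m=\lceil64\bar d^{\,2}\rceil$. We claim that
$$E_k\Gamma_{k+m+2\ell}\le(1-c)\Gamma_k\qquad\text{if }k\ge t,\ |D_k|\le\bar d,\ Q_k\le2t^2.\tag{10}$$
By symmetry, suppose $|D_k^+|\le\bar d$.

We use Prokhorov's theorem [11] that partial-sum processes of triangular arrays satisfying Lindeberg's condition converge to Brownian motion. It applies uniformly to walks of length at least $\ell$ as $\varepsilon_0\to0$. In particular, we may assume $E|S_{k+m}-S_k|\ge\sqrt m/2$.

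*Reaching the boundary.* Take $\psi(x)=|x|$ in (7). The right side is at least $\sqrt m/2-2\bar d-zm/\sqrt{Q_k}\ge\sqrt m/8$. Since $\Theta(x)\le2E[|X|;|X|>|x|]$, (8) shows that terms with $|D_j^+|>\sqrt\ell$ contribute at most
$$C\sqrt m\,E[X^2;|X|>\sqrt\ell]\le C\varepsilon_0\sqrt m.$$
By the Markov property, the other terms contribute at most $(1+2z)\sqrt m$ times the probability of visiting $\{|D^+|\le\sqrt\ell\}$ before time $k+m$. So this probability is at least $c$.

Let $b$ be the first multiple of $\ell$ at or after the first such visit. By the Chebyshev and Markov inequalities, $|D_b^+|\le4\sqrt\ell$ with conditional probability at least $\frac12$. Also $Q_b\le3t^2$ except on an event of probability at most $1/t$. Both conditions therefore hold with probability at least $c$.

*Cancellation.* Put $\tilde S_j=S_{b+j}-S_b$. With conditional probability at least $c$, we have $Q_{b+\ell}-Q_b\le2\ell$ and
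$$\max_{j\le\ell}|\tilde S_j|\le8\sqrt\ell,\qquad|\tilde S_\ell|\le\sqrt\ell,\qquad\tilde S_j\ge7\sqrt\ell\ \text{ for }\ell/8\le j\le7\ell/8.\tag{11}$$
On this event, in either order of the block, the coverage threshold stays within $2K+z\ell/\sqrt{Q_b}\le\sqrt\ell$ of $z\sqrt{Q_b}$. For $\ell/8\le j\le7\ell/8$ the original path misses. The reversed path is at
$$S_b+\tilde S_\ell-\tilde S_{\ell-j}\in\big[z\sqrt{Q_b}-13\sqrt\ell,\ z\sqrt{Q_b}-2\sqrt\ell\big].$$
This interval is positive when $c_0$ is small, so the reversed path covers. Hence $\ell/3\le N_b-N_b'\le\ell$, and this block contributes a factor at most $\cos(1/6)$. This proves (10).

Now list the successive times satisfying the conditions in (10), waiting at least $m+2\ell$ steps between them. The expected value of $\Gamma$ at the $j$th such time, on the event that it exists, is at most $(1-c)^{j-1}\Gamma_t$. By (8), each waiting period contributes at most $Cd\bar d$ times this value. Times with $Q_k>2t^2$ contribute at most $t\,P(Q_{2t}-Q_t>t^2)\Gamma_t\le\Gamma_t$. ∎

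### 3.3 Decay of the damping factor

Put $R_k=\ell+k+Q_k+S_k^2$. The next proof uses a Brownian space-time superharmonic function as an approximate supermartingale, an idea familiar from exit problems such as [9].

**Lemma 7.** For the chain started at time $k$ from any state,
$$E\Gamma_m\le C(R_k/m)^\kappa\qquad(k<m\le n).$$

*Proof.* Let $h=\varphi$ on $[-z,z]$, and $h(w)=|w|^{2\kappa}-z^{2\kappa}$ outside. Since $\kappa\le\lambda$, $\kappa<1$ and $2\kappa-1\le z^2$,
$$h>0\quad\text{and}\quad(\mathcal L+\kappa)h\le0\qquad\text{away from }\pm z.\tag{12}$$
Thus $H(q,y)=q^\kappa h(y/\sqrt q)$ satisfies $H_q+\frac12H_{yy}\le0$ where $D\ne0$. Also $H\le C(q+y^2)^\kappa$. Put
$$\Lambda_m=H(Q_m,S_m)+(Q_m-2m)_+^\kappa.$$

Consider times $t=2^j\cdot4(k+\ell)\le n$, and put $\eta=(\ell/t)^{\gamma/6}$. Then $\varepsilon(t)\le\eta^3$, $\varepsilon(\eta^2t)\le\eta^2$ and $\eta^2t\ge\ell$.

*Step 1: $\Gamma\Lambda$ is almost a supermartingale.* Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ near $0$ and to $1$ outside $[-z/2,z/2]$. Let $H^\eta=H\,\chi(D/(\eta\sqrt q))$. Then $0\le H-H^\eta\le C\eta q^\kappa$. The derivatives of $H^\eta$ of order $p\in\{2,3,4\}$ are bounded by $Cq^{\kappa-1}\eta^{-1}(\eta\sqrt q)^{2-p}$.

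Suppose $Q_t\ge t/4$. By (6), the conditional mean increment of $H^\eta$ at time $m\ge t$ is at most
$$CQ_t^{\kappa-1}\eta^{-1}\big[\mathbf 1(|D_m|\le z\eta\sqrt{Q_m})+\eta^2\big].$$
Moreover,
$$E_t\sum_{m=t}^{2t-1}\Gamma_m\mathbf 1(|D_m|\le z\eta\sqrt{Q_m})\le C\eta^2Q_t\Gamma_t.$$
If $Q_t>t^2$, this is trivial because $\eta^2Q_t\ge t$. Otherwise it follows from Lemma 6, since Lemma 5 gives $Q_{2t}\le9Q_t$ except with probability $C\varepsilon(t)$.

For the second term of $\Lambda$, use subadditivity of $x\mapsto x_+^\kappa$ and the first bound of Lemma 5. Since $Q_t^\kappa\le\Lambda_t+(2t)^\kappa$, we obtain, for $t\le m\le2t$,
$$E_t\Gamma_m\Lambda_m\le\Gamma_t\big[\Lambda_t+C\eta^\kappa(\Lambda_t+t^\kappa)\big]\qquad\text{on }\{Q_t\ge t/4\}.$$
The event $\{Q_t<t/4\}$ has probability at most $e^{-ct/\ell}$ by Lemma 5. By Hölder's inequality, it contributes at most $C(R_k+t)^\kappa e^{-ct/\ell}\le C\eta^\kappa R_k^\kappa$.

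Write $x_t=E\Gamma_t\Lambda_t$ and $y_t=t^\kappa E\Gamma_t$. We have shown that
$$\max_{t\le m\le2t}E\Gamma_m\Lambda_m\le x_t+C\eta^\kappa(x_t+y_t+R_k^\kappa).\tag{13}$$

*Step 2: $\Lambda$ controls the mass.* Fix a small $\delta>0$. If $t\le m<2t$, $Q_m\ge t/4$ and $|D_m|>\delta\sqrt t$, then $\Lambda_m\ge c_\delta t^\kappa$. Indeed, use $H$ when $Q_m\le5t$ and the second term otherwise. By (8), the expected fraction of times with $|D_m|\le\delta\sqrt t$ is at most $C(\delta+\varepsilon_0)$.

Average $\Gamma_{2t}\le\Gamma_m$ over $t\le m<2t$ and use (13). For small $\delta$ and $\varepsilon_0$ this gives
$$y_{2t}\le\tfrac12y_t+C_1x_t+C\eta^\kappa(x_t+y_t+R_k^\kappa).$$
Hence $\max(2C_1x_t,y_t,R_k^\kappa)$ grows by a factor at most $1+C\eta^\kappa$ when $t$ doubles. These factors have bounded product, and the initial value is at most $CR_k^\kappa$. So $y_t\le CR_k^\kappa$, and monotonicity of $\Gamma$ finishes the proof. ∎

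For the chain started at the origin, $E\Gamma_{k+1}R_{k+1}\le E\Gamma_kR_k+3E\Gamma_k$. With $W_k=R_k/(k+\ell)\ge1$, summation and Lemma 7 give
$$E\Gamma_kW_k\le C\Big(\frac\ell{k+\ell}\Big)^\kappa\qquad(k\le n).\tag{14}$$

## 4. The Brownian value function

Define
$$U(r,q,y)=E\exp\Big(\mathrm i\xi\int_0^r\mathbf 1\big(|y+B_s|>z\sqrt{q+s}\big)\,ds\Big).$$
This section uses only $1\le\xi\ell\le2$.

Apply (9) and Lemma 7 to Gaussian observations, with $z_k\equiv z$, frequency $\xi/N$, initial state $(Nq,\sqrt Ny)$ and $\lfloor Nr\rfloor$ steps. If $r\ge4\ell$, condition (5) holds for large $N$. Letting $N\to\infty$ and using also $|U|\le1$, we get
$$|U(r,q,y)|\le C\Big(\frac{\ell+q+y^2}{\ell+q+r}\Big)^\kappa.\tag{15}$$
Since $U(r,0,0)=\phi(\xi r)$, this proves the first assertion of Proposition 4.

For $r,q>0$ put
$$A=\Big(\frac{\ell+q}{\ell+q+r}\Big)^\kappa,\qquad\rho=\min\big\{\sqrt q,\ |D(q,y)|+\sqrt{r\wedge\ell}\big\},\qquad g=\min\Big\{1,\frac{\rho^2}{q\wedge r}\Big\}^a.$$

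**Lemma 8.** There is $a\in(0,\frac14]$ such that $|U|\le CAg\,\big(1+y^2/(q+\ell)\big)$.

*Proof.* By (15), we may assume $\rho\le c_1\sqrt{q\wedge r}$ with $c_1$ small. Then $\rho=|D|+\sqrt\ell$. Suppose $y>0$, and let
$$N(d)=\sup\{|U(r-s,q+s,y+x)|:\ 0\le s\le d^2,\ |x|\le d\}.$$
Let $\rho\le d\le c_1\sqrt{q\wedge r}$. For $s\le144d^2$, the upper boundary lies in $|x|\le2d$.

Start from a point of this boundary with $s\le2d^2$. Stop after time $\ell$, or earlier if the displacement reaches $10\sqrt\ell$. Pair the Brownian paths satisfying (11) with their reversals $B_\ell-B_{\ell-\cdot}$. Paired paths have the same endpoint, and their occupation times differ by an amount in $[\ell/2,\ell]$. Optional stopping thus gives $|U|\le(1-c)N(12d)$ at that boundary point.

From any point in the definition of $N(d)$, Brownian motion reaches such a boundary point before leaving $|x|\le3d$ with probability at least $c$. Hence $N(d)\le(1-c')N(12d)$. Iterate from $d=\rho$ up to $d\asymp\sqrt{q\wedge r}$, where (15) gives $N(d)\le CA$. ∎

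Because $Q_k$ is random, we need derivatives of $U$ in $q$ at fixed $r$. We obtain them by making $q$ complex.

Let $\mu$ be the standard Gaussian measure, $\|\cdot\|$ the $L^2(\mu)$ norm, and $V(w)=\mathbf 1(|w|>z)$. Set $v(r,q,w)=U(r,q,w\sqrt q)$. By the Feynman–Kac formula, $u(s)=v(r-s,q+s,\cdot)$ solves
$$\partial_su+(q+s)^{-1}\mathcal Lu+\mathrm i\xi Vu=0,\qquad u(r)=1.\tag{16}$$
The Dirichlet form of $-\mathcal L$ is $\frac12\|f'\|^2$. For $\operatorname{Re}q>0$, the form in (16) is therefore bounded on $H^1(\mu)$ and coercive up to a multiple of $\|f\|^2$. By Lions' theorem [12, Ch. 3], (16) has a unique weak solution in $L^2(0,r;H^1(\mu))$. This solution is even in $w$. It is holomorphic in $q$, because it is obtained by inverting an isomorphism that depends holomorphically on $q$. This extends $v$ to $\operatorname{Re}q>0$. Write $\langle f\rangle=\int f\,d\mu$.

**Lemma 9.** For $\operatorname{Re}q>0$,
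$$\|v(r,q)\|\le C\Big(\frac{\ell+|q|}{\ell+|q|+r}\Big)^\kappa.\tag{17}$$
If also $|q|\le4\ell$ and $|\arg q|\le\pi/4$, then
$$\|v-\langle v\rangle\|+|q\,\partial_q\langle v\rangle|\le C\Big(\frac\ell{\ell+r}\Big)^\kappa\Big(\frac{|q|}\ell\Big)^{3/4}.\tag{18}$$

*Proof.* The energy identity is
$$\partial_s\|u\|^2=\operatorname{Re}\frac1{q+s}\,\|u'\|^2.\tag{19}$$
Consider an interval $[t,2t]\subset[0,r]$ with $t\ge|q|+\ell$, and normalize $\|u(2t)\|=1$. Then $\|u\|\le1$ on this interval and $\int_t^{2t}\|u\|_{H^1}^2\,ds\le Ct$.

We first show that the boundary value $b(s)=u(s,z)$ is small on average. Let $\delta=z\sqrt{\ell/t}$. Let $b_\pm(s)$ be averages of $u(s)$ against smooth bumps of width $\delta$ immediately to the right and left of $z$. By Cauchy–Schwarz, the Sobolev inequality and (16),
$$|b_\pm|\le C\min(\delta^{-1/2},\|u\|_{H^1}),\qquad|b_\pm-b|\le C\delta^{1/2}\|u\|_{H^1},$$
$$|\partial_sb_-|+|\partial_sb_++\mathrm i\xi b_+|\le Ct^{-1}\delta^{-3/2}\|u\|_{H^1}.$$
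Integrating $\partial_s(b_+\overline{b_-})$ gives $\xi\,|\int_t^{2t} b_+\overline{b_-}\,ds|\le C\delta^{-3/2}$. Consequently,
$$\int_t^{2t}|b|^2\,ds\le C(t\delta^{1/2}+\ell\delta^{-3/2})\le Ct(\ell/t)^{1/4}.$$

By (12) and the ground-state substitution, $\frac12\|f'\|^2\ge\kappa\|f\|^2$ for every $f\in H^1(\mu)$ vanishing at $\pm z$. Taking $f=u-b$ gives $\|u'\|^2\ge2\kappa(\|u\|^2-2|b|)$. Insert this into (19) and note that $\partial_s\log|q+s|=\operatorname{Re}\frac1{q+s}$. We obtain
$$\frac{\|u(t)\|^2}{|q+t|^{2\kappa}}\le\big(1+C(\ell/t)^{1/8}\big)\frac{\|u(2t)\|^2}{|q+2t|^{2\kappa}}.$$
Multiply over $t=r/2^j\ge|q|+\ell$, and use monotonicity of $\|u\|$ on the remaining interval. This proves (17).

For (18), put $A_0=(\ell/(\ell+r))^\kappa$ and $s_1=r\wedge\ell$. By (17) and Cauchy's estimate,
$$\|u(s)\|\le CA_0,\qquad\|\partial_qu(s)\|\le CA_0/|q+s|\qquad(s\le s_1).$$
On even mean-zero functions, $-\mathcal L\ge1$, by the Hermite expansion. Hence
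$$\partial_s\frac{\|u-\langle u\rangle\|}{|q+s|}\ge-\frac{C\xi A_0}{|q+s|},\qquad|\partial_s\partial_q\langle u\rangle|=\xi|\langle V\partial_qu\rangle|\le\frac{C\xi A_0}{|q+s|}.$$
At $s=s_1$, both $\|u-\langle u\rangle\|/|q+s|$ and $|\partial_q\langle u\rangle|$ are at most $CA_0/\ell$; they vanish if $s_1=r$. Integration bounds the left side of (18) by $CA_0(|q|/\ell)\log(8\ell/|q|)$, which suffices. ∎

**Lemma 10.** For $r>0$, the function $U(r,\cdot,\cdot)$ is $C^1$ on $\{q>0\}$ and smooth up to the curve $D=0$ from each side. With $\hat g=\min\{g,(\rho^2/\ell)^{3/4}\}$,
$$|\partial_q^j\partial_y^mU|\le CA\hat g\,\rho^{-2j-m}\qquad(2\le2j+m\le4).\tag{20}$$
Also $|U_y|\le CAg\rho^{-1}(1+y^2/q)$.

*Proof.* We use the following interior estimate. Suppose that on $[0,1)\times(-1,1)$,
$$\partial_tf+\alpha(t)f_{xx}+\alpha_1(t,x)f_x+\alpha_2(x)f=F(x).$$
Here $\operatorname{Re}\alpha\ge c$, the coefficients are bounded, $\alpha$ and $\alpha_1$ have bounded derivatives of all orders, and $\alpha_2$ and $F$ are constant on each side of one point. Then $f(0,\cdot)$ is $C^1$, and on $|x|\le\frac12$ its one-sided derivatives of any fixed order are at most $C(\|f\|_{L^2}+\|F\|_\infty)$.

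To see this, note that local energy estimates bound $f_x,f_{xx},\partial_tf$ in $L^2$ on smaller cylinders. The discontinuous coefficients do not depend on $t$, so we can differentiate in $t$ and repeat. Each $\partial_t^jf(0,\cdot)$ is then bounded in $C^1$. Solving the equation for $f_{xx}$ gives the higher derivatives on each side.

*The region $|y|\le3z\sqrt q$.* Fix a real point $(r,q_0,w_0)$ with $|w_0|\le3z$. Evaluate $A,\rho,g,\hat g$ there, and put $\delta=\rho/\sqrt{q_0}\le1$. For complex $q$ with $|q-q_0|\le q_0/8$, consider (16) on the cylinder
$$0\le s\le(c\rho)^2,\qquad|w-w_0|\le c\delta,$$
and rescale it to unit size.

If $\rho>2\sqrt{r\wedge\ell}$, then $|D|\ge\rho/2$, so $V$ is constant on the cylinder. In that case we may extend $u$ beyond $s=r$ by $e^{\mathrm i\xi(r-s)V}$. If $\rho>2\sqrt\ell$, we also remove the potential by multiplying by $e^{\mathrm i\xi sV}$. If $\rho\le2\sqrt\ell$, the rescaled potential is bounded.

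We apply the interior estimate to $u-u_0$ for a constant $u_0$. Subtracting $u_0$ creates a source of size at most $\xi\rho^2|u_0|$. There are three cases.

1. If $\rho^2\ge\ell$, take $u_0=0$. For $q=q_0$, Lemma 8 gives $|u|\le CAg$ on the cylinder. For complex $q$, (17) bounds the rescaled $L^2$ norm by $CA\delta^{-1/2}\le CAg/\delta$, since $g\ge\delta^{1/2}$. The extension beyond $s=r$ occurs only when $A\asymp g\asymp1$, so it satisfies these bounds too.
2. If $r\le\rho^2<\ell$, then $A\asymp1$; take $u_0=1$. Duhamel's formula gives $\|u-1\|\le\xi\rho^2$. For $q=q_0$ the same bound holds pointwise.
3. Otherwise $\rho^2=q_0<r\wedge\ell$ and $\delta=1$; take $u_0=\langle v(r,q_0)\rangle$. By (18) and $|\partial_s\langle u\rangle|\le C\xi A$, we have $\|u-u_0\|\le CA\hat g$.

In every case, $|\partial_w^m(v-u_0)|$ at $w_0$ is at most $CA\hat g\delta^{-m}$ for $q=q_0$, and at most $CA\hat g\delta^{-m-1}$ on the complex disc. Cauchy's estimate gives
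$$|\partial_q^j\partial_w^mv|\le CA\hat g\,q_0^{-j}\delta^{-m-j}\qquad((j,m)\ne(0,0)).$$
Returning to $y=w\sqrt q$ proves both bounds in this region.

*The region $|y|>3z\sqrt q$.* Let $\sigma=r\wedge\inf\{s:|y+B_s|=2z\sqrt{q+s}\}$. For small $h,x$,
$$U(r,q+h,y+x)=E\big[e^{\mathrm i\xi\sigma}U(r-\sigma,q+h+\sigma,y+x+B_\sigma)\big].$$
Differentiate under the expectation. On $\{\sigma=r\}$ the derivatives vanish. On $\{\sigma<r\}$, with $q'=q+\sigma$, the first part bounds a derivative of order $p\ge2$ by
$$C\Big(\frac{\ell+q'}{\ell+q+r}\Big)^\kappa\min(1,q'/\ell)^{3/4}(q')^{-p/2}.$$
This is at most a constant times its value at $q'=q$. Since $\rho\asymp\sqrt q$ in this region, (20) follows. Integrating $U_{yy}$ gives the bound on $U_y$. ∎

## 5. Proof of Proposition 4

The chain now starts at the origin. Put
$$\mathcal B=(\ell/n)^\kappa\sum_{j\ge0:\ 2^j\ell\le n}\varepsilon(2^j\ell).$$
It suffices to show that $|Ee^{\mathrm i\xi M_n}-U(n,0,0)|\le C\mathcal B$.

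Define
$$F_k=U(n-k,Q_k+d_0^2,S_k),\qquad\Delta_k=E_ke^{\mathrm i\xi(M_n-M_k)}-F_k,\qquad e_k=e^{\mathrm i\xi I_k}E_kF_{k+1}-F_k.$$
All three are functions of the state at time $k$. Integrating (20) along $y=0$ gives
$$|F_0-U(n,0,0)|\le C(\ell/n)^\kappa(d_0^2/\ell)^{3/4}\le C\mathcal B.$$
So it remains to bound $\Delta_0$.

Let $t_0=0$, $t_j=2^{j-1}\ell$ for $j\ge1$, and $m_j=t_{j+1}-t_j$. Let $\tau$ be the first time $k$, say $k\in(t_j,t_{j+1}]$, at which

- $Q_k-Q_{t_j}>2m_j$, or
- $k=t_{j+1}$ and $Q_k-Q_{t_j}<m_j/2$.

For $k<\tau$ we have $Q_k\le2\ell$ if $k<\ell$, and $k/4\le Q_k\le4k$ if $k\ge\ell$. Since $Q$ is nondecreasing, $\{\tau>k\}$ is determined by $Q_k$ and the $Q_{t_j}$ with $t_j\le k$. It is therefore invariant under reversal of blocks completed by time $k$.

Iterate $\Delta_k=e_k+e^{\mathrm i\xi I_k}E_k\Delta_{k+1}$ up to $\tau\wedge n$. Using $\Delta_n=0$ and (9), we get
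$$|\Delta_0|\le E[\Gamma_{\tau-1}|\Delta_\tau|;\tau<n]+\sum_{k<n}E[\Gamma_k|e_k|;k<\tau].\tag{21}$$

### 5.1 The stopped term

By (9), Lemma 7 and (15), $|\Delta_k|\le C(R_k/n)^\kappa$. For $k\in(t_j,t_{j+1}]$ we have $R_k\ge m_j$, so $|\Delta_k|\le C(m_j/n)^\kappa R_k/m_j$.

Stopping in this interval forces $|Q_{t_{j+1}}-Q_{t_j}-m_j|>m_j/2$. Since $R$ is a submartingale, Lemma 5 gives
$$E_{t_j}[R_\tau;\ t_j<\tau\le t_{j+1}]\le C\varepsilon(m_j)R_{t_j}.$$
By (14), this interval contributes at most $C(\ell/n)^\kappa\varepsilon(m_j)$. Hence the first term of (21) is at most $C\mathcal B$.

### 5.2 The one-step error

Fix $k<\tau$. Write $r=n-k-1$, $q=Q_k+d_0^2$, $y=S_k$ and $f=U(r,\cdot,\cdot)$. Then $A\asymp((k+\ell)/n)^\kappa$. Let
$$T=\int_0^1\mathbf 1(|y+B_s|>z\sqrt{q+s})\,ds.$$
Since $F_k=E[e^{\mathrm i\xi T}f(q+1,y+B_1)]$,
$$e_k=e^{\mathrm i\xi I_k}\big(E\operatorname{Rem}(X^2,X)-E\operatorname{Rem}(1,B_1)\big)+E\big[(e^{\mathrm i\xi I_k}-e^{\mathrm i\xi T})f(q+1,y+B_1)\big].\tag{22}$$

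Let $\zeta$ denote $|X|$ in the first expectation and $1+\max_{s\le1}|B_s|$ in the other two. By (2), in both cases $E[\zeta^2\min(1,\zeta/\sqrt t)]\le C\varepsilon(t)$ for $t\ge\frac14$.

For a suitable constant $C_0$, the Taylor rectangle can meet the curve $D=0$ only on the event
$$\mathcal C=\{|D_k|\le C_0(d_0+\zeta)\}.$$
If $k\ge\sqrt\ell$, then $|z_k-z|\sqrt{Q_k}\le2K$, so $T\ne I_k$ also implies $\mathcal C$.

Summing over the two choices of $\zeta$, define the bounded function
$$\Phi(x)=\sum_\zeta E\big[\zeta^2;\ \zeta\le\sqrt\ell,\ |x|\le C_0(d_0+\zeta)\big].$$
It vanishes for $|x|>2C_0\sqrt\ell$. Since $E[\zeta^2(d_0+\zeta);\zeta\le\sqrt\ell]\le C\sqrt\ell\,\varepsilon(\ell)$, (8) and Lemma 6 give
$$E_t\sum_{k=t}^{t+m-1}\Phi(D_k)\le C\sqrt{m\ell}\,\varepsilon(\ell),\qquad E_t\sum_{k=t}^{2t-1}\Gamma_k\Phi(D_k)\le C\ell\,\varepsilon(\ell)\Gamma_t.\tag{23}$$
The second bound holds under the hypotheses of Lemma 6.

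### 5.3 The range $\ell\le k<n-\ell$

Here $q\asymp k$ and $r\ge\ell$. Thus $\rho\asymp\rho_k$ and $g\le Cg_k$, where
$$\rho_k=\min(\sqrt k,|D_k|+\sqrt\ell),\qquad g_k=(\rho_k^2/k)^a+k/n.$$
We claim that
$$|e_k|\le C(k/n)^\kappa g_k\big[W_k\rho_k^{-2}\varepsilon(\rho_k^2)+\ell^{-1}\Phi(D_k)\big].\tag{24}$$

First suppose $\zeta\le c\rho$ with $c$ small. Then $A,g,\rho$ change by bounded factors on the rectangle. By (6) and (20), the remainder is at most $CAg\rho^{-2}\zeta^2(\zeta/\rho+\mathbf 1_{\mathcal C})$. On $\mathcal C$ we have $\rho\asymp\sqrt\ell$, $\zeta\le\sqrt\ell$ and $W_k\le C$. By Lemma 8, the last integrand in (22) is at most $C\xi Ag\,\mathbf 1_{\mathcal C}$.

Next suppose $\zeta>c\rho$. For $|x|,\sqrt h\le\zeta$, we have
$$|f(q+h,y+x)|\le CAgW_k\zeta^2/\rho^2.$$
For $\zeta\le\sqrt q$ this follows from Lemma 8. For larger $\zeta$ it follows from (15) and $g\ge\rho^2/q$. By Lemmas 8 and 10, each term of the Taylor polynomial obeys the same bound. Taking expectations proves (24).

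To sum (24), group $k$ into intervals $[t,2t)$ with $t=2^j\ell\le n$. Within each interval, group the terms by $p\le\rho_k^2<2p$, where $p=2^m\ell\le t$. For every such $p$,
$$E\sum_k\Gamma_kW_k\mathbf 1(k<\tau,\ p\le\rho_k^2<2p)\le Cp\,(\ell/t)^\kappa.$$
For $p=t$ this follows from (14). For $p<t$ we have $|D_k|\le\sqrt{2p}$ and $W_k\le C$, so it follows from Lemmas 6 and 7. By (23), the $\Phi$ terms obey the same bound as the group $p=\ell$. The total contribution to (21) is therefore at most
$$C(\ell/n)^\kappa\sum_p\varepsilon(p)\sum_{p\le t\le n}\big[(p/t)^a+t/n\big]\le C\mathcal B,$$
where both sums are dyadic.

### 5.4 The first and last $\ell$ steps

Put $\sigma_k=\min(q,n-k,\ell)$. We claim that
$$|e_k|\le CA\Big[\ell^{-3/4}\sigma_k^{-1/4}\big(\varepsilon(\sigma_k)+\Phi(D_k)\big)+\ell^{-1}W_k\big(\varepsilon(\ell)+\mathbf 1(k<\sqrt\ell)\big)\Big].\tag{25}$$

If $r=0$, both remainders vanish. Otherwise (20) shows that (6) applies throughout $[q,q+\ell]\times\mathbb R$, with $M=CA\ell^{-3/4}\sigma_k^{-1/4}$ and $s=\sqrt{\sigma_k}$. This handles the remainders for $\zeta\le\sqrt\ell$. For such $\zeta$, the last integrand in (22) is at most $C\xi AW_k$. If $k\ge\sqrt\ell$, it vanishes off $\mathcal C$, and $W_k\le C$ on $\mathcal C$.

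For $\zeta>\sqrt\ell$, write
$$\operatorname{Rem}(h,x)=\operatorname{Rem}(0,x)-hf_q(q,y)+f(q+h,y+x)-f(q,y+x).$$
The first two terms are at most $CM\zeta^2$. By (15), the other two are at most $CAW_k\zeta^2/\ell$, as is the last integrand in (22). This proves (25).

By (14), the terms of (25) containing $W_k$ contribute at most $C(\ell/n)^\kappa(\varepsilon(\ell)+\ell^{-1/2})\le C\mathcal B$. For the other terms we use
$$\sum_{j=1}^\ell\ell^{-3/4}j^{-1/4}\varepsilon(j)\le C\varepsilon(\ell),\qquad\sum_{m=2^j\le\ell}\ell^{-3/4}m^{-1/4}\sqrt{m\ell}\,\varepsilon(\ell)\le C\varepsilon(\ell).\tag{26}$$
The first bound follows from $\varepsilon(j)\le\sqrt{\ell/j}\,\varepsilon(\ell)$. The second will be combined with (23) on dyadic ranges.

For $k\ge n-\ell$, we have $\sigma_k\asymp n-k$. Conditioning at time $n-\ell$ and using (23) and (26), these terms contribute at most $C\varepsilon(\ell)E\Gamma_{n-\ell}\le C\mathcal B$.

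For $k<\ell$, we have $A\le C(\ell/n)^\kappa$. On $\{Q_k\ge k/3\}$ we have $\sigma_k\ge c(k+1)$, so (23) and (26) apply again. On the complement, use $\sigma_k\ge d_0^2$ and Lemma 5 to get
$$\ell^{-3/4}d_0^{-1/2}\sum_{k\ge0}e^{-ck/d_0^2}\le C(d_0^2/\ell)^{3/4}\le C\varepsilon(\ell).$$
So these terms also contribute at most $C\mathcal B$.

Every term of (21) is now bounded by $C\mathcal B$. This proves Proposition 4, and with it Theorems 1 and 2 and Corollary 3. ∎
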